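\documentclass[oneside,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\sgn}{sgn}

\title{The net-reinforced ant process finds the geodesics\\ of every finite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a colony of random walkers, reacting linearly to pheromones and never measuring a length, learn the shortest paths of an arbitrary graph? Kious, Mailler and Schapira introduced the loop-erased ant process to study this question, and answered it for series-parallel graphs.

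We give a positive answer on every finite graph when passages through an edge in opposite directions cancel each other. On series-parallel graphs no cancellation occurs, and the process is exactly theirs. We prove that the normalised weights converge almost surely, and that the limit is positive precisely on the edges that lie on a geodesic. We also find the growth exponent of every edge: it is the slope along that edge of the infinity-harmonic function between the nest and the food. When the exponent is positive, the rescaled weight has a positive finite limit. The same results hold for memoryless ants, which mark their whole trajectory. With several nests and several items of food, the colony solves the optimal transport problem.

The main step is to show that edges of bounded weight cannot sustain a voltage drop. We prove this by induction over the scales of the weights, under the stationary measures of a compactification of the process.
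\end{abstract}

\section{Introduction and main results}

\subsection{Context and motivation}

Ant colonies select short routes to their food, although each ant only responds to the pheromones in front of it \cite{GADP}. Kious, Mailler and Schapira \cite{KMS} proposed the following model. Ants walk one after another on a finite graph, from a nest $N$ to a source of food $F$, choosing edges with probabilities proportional to their weights. Each ant then adds one to the weights along a path extracted from its trajectory. In the \emph{loop-erased ant process}, this path is the loop-erasure of the reversed trajectory.

Conjecture~1.1 of \cite{KMS} asserts, for this process, that the weights divided by the number of ants converge on any finite graph, and that the limit is supported exactly on the geodesics from $N$ to $F$. It is proved there for series-parallel graphs, and a second rule is analysed on a graph with five edges. Later, the same authors showed that ants which reinforce their whole trace do not in general find the geodesics \cite{KMS2}. Mailler and Varin \cite{MV} studied two nests on a triangle of series-parallel graphs. Armfield and Mailler \cite{AM} showed that forward-loop-erased ants find the shortest paths of simple graphs in which $N$ and $F$ are at distance two. Each of these positive results needs a strong assumption on the graph.

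In this paper we remove all assumptions on the graph, by counting passages with their sign. The weight of an edge is one plus the absolute value of the \emph{net} number of passages through it. We call this the \emph{net-reinforced ant process}. In a series-parallel graph, all self-avoiding paths from $N$ to $F$ cross a given edge in the same direction, so with loop-erased paths we recover the process of \cite{KMS}. Reinforcement by net transport was suggested as a randomised algorithm by Ito, Johansson, Nakagaki and Tero \cite{IJNT}. It was developed as a model of ant trails by Ma, Johansson, Tero, Nakagaki and Sumpter \cite{Ma}, one of the biological papers that motivated \cite{KMS}.

We prove that this process has the conjectured behaviour on every finite graph, and we determine the order of growth of all the weights. The proof does not need the ants to erase loops, or to remember anything. It also extends from shortest paths to optimal transport.

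\subsection{Definition of the model and statement of the main results}

Let $G=(V,E)$ be a finite connected graph. Multiple edges are allowed, and self-loops are not. An oriented edge $e$ goes from $e^-$ to $e^+$, and its reversal is $-e$. A \emph{flow} is a real function $\theta$ on oriented edges with $\theta_{-e}=-\theta_e$. For $\psi:V\to\mathbb R$, we set $\nabla\psi(e)=\psi(e^+)-\psi(e^-)$. In sums over $E$, each edge appears once, with an arbitrary fixed orientation. The \emph{flow of a walk} gives to $e$ the number of steps along $e$ minus the number of steps along $-e$.

Fix two distinct vertices $N$ and $F$, at distance $h$. We define integer flows $(\Theta(n))_{n\ge0}$, starting from $\Theta(0)=0$, and weights
\[W_e(n)=1+|\Theta_e(n)|.\]
The $(n+1)$-th ant performs a random walk from $N$, with transition probabilities proportional to the weights $W_e(n)$, and stops when it hits $F$. We obtain $\Theta(n+1)$ by adding its \emph{deposit} to $\Theta(n)$. We consider two rules.
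\begin{itemize}
\item Under the \emph{loop-erased rule}, we start from the last vertex of the walk, and repeatedly step back along the edge by which the current vertex was first reached, until we are at the nest. This is the self-avoiding path used in \cite{KMS}. The deposit is its flow, read from the nest to the food.
\item Under the \emph{memoryless rule}, the deposit is the flow of the whole walk.
\end{itemize}

\begin{theorem}\label{th:geo}
On every finite connected graph, and under either rule, almost surely
\[\frac{W_e(n)}{n}\to\chi_e\qquad\text{for all }e\in E,\]
where $\chi_e>0$ if and only if $e$ lies on a geodesic from $N$ to $F$.
\end{theorem}

The limit is random in general, since two parallel edges give P\'olya's urn. To describe the remaining edges, recall that there is a unique function $u:V\to\mathbb R$ such that $u(N)=0$, $u(F)=h$ and
\begin{equation}\label{eq:inf}
u(x)=\frac12\Big(\max_{y\sim x}u(y)+\min_{y\sim x}u(y)\Big)\qquad\text{for all }x\notin\{N,F\};
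\end{equation}
see \cite{LLPSU,PSSW}. It is called \emph{infinity-harmonic}, and it is the value of the random-turn tug-of-war game. We set $\alpha_e=|\nabla u(e)|$.

\begin{theorem}\label{th:exp}
Under either rule, the following holds almost surely for all $e\in E$. If $\alpha_e>0$, then $W_e(n)/n^{\alpha_e}$ converges to a limit in $(0,\infty)$. If $\alpha_e=0$, then $W_e(n)=n^{o(1)}$. Moreover, $\alpha_e=1$ if $e$ lies on a geodesic from $N$ to $F$, and $\alpha_e\le h/(h+1)$ otherwise.
\end{theorem}

For example, take two paths $N,x,x',F$ and $N,y',y,F$, and join $x$ to $y$ by a further path of length three. Then $u(x)=1$ and $u(y)=2$, so the weights on this bridge are of order $n^{1/3}$.

Theorem~\ref{th:exp} also sharpens the main result of \cite{KMS} for the original process. Recall that series-parallel graphs are built from single edges by series and parallel compositions. We write $h(G')$ for the distance from the source to the sink of such a graph $G'$.

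\begin{corollary}\label{cor:sp}
Consider the loop-erased ant process of \cite{KMS} on a series-parallel graph $G$ with source $N$ and sink $F$. For every edge $e$, the ratio $W_e(n)/n^{\alpha_e}$ converges almost surely to a limit in $(0,\infty)$, with
\[\alpha_e=\prod\frac{\min(h(G'),h(G''))}{h(G')}.\]
The product is over the steps in the construction of $G$ at which a graph $G'$ containing $e$ is put in parallel with a graph $G''$.
\end{corollary}

We deduce these statements from a result on several nests. Fix $q\ge1$, nests $N_1,\dots,N_q$ and positions $F_1,\dots,F_q$ of $q$ items of food. Each list may have repetitions, but no vertex is in both. In round $n+1$, the weights are $W_e(n)$ and $q$ ants walk in turn. The $k$-th ant starts from $N_k$, stops at the first vertex that still holds an item, and removes one item from it. At the end of the round, the $q$ deposits are added to $\Theta(n)$ and the items are put back. For $q=1$ this is the previous model.

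For $\psi:V\to\mathbb R$ and $X\subseteq V$, let
\[b(\psi)=\sum_{k=1}^q\big(\psi(F_k)-\psi(N_k)\big)\quad\text{and}\quad b(X)=b(\mathbf 1_X).\]
We say that a flow $\theta$ has \emph{value} $t$ if
\begin{equation}\label{eq:value}
\sum_{e\in E}\theta_e\nabla\psi(e)=t\,b(\psi)\qquad\text{for all }\psi:V\to\mathbb R.
\end{equation}
Each item is collected once per round, so $\Theta(n)$ has value $n$. A flow of value $1$ is \emph{optimal} if it minimises $\sum_e|\theta_e|$ among such flows. The minimum is the Monge--Kantorovich cost of matching the nests to the items, for the graph distance.

\begin{definition}\label{def:u}
Consider the maximisers of $b(\psi)$ subject to $|\nabla\psi|\le1$ and $\psi(N_1)=0$. The \emph{canonical potential} $u$ is the one for which the list $(|\nabla\psi(e)|)_{e\in E}$, sorted in non-increasing order, is lexicographically smallest. We set $\alpha_e=|\nabla u(e)|$.
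\end{definition}

We check in Section~\ref{sec:growth} that $u$ is unique, and that it is the solution of \eqref{eq:inf} when $q=1$. The link between lexicographic minimisation and \eqref{eq:inf} is well known; see for instance \cite{KRSS}.

\begin{theorem}\label{th:ot}
For every finite connected graph, every choice of nests and items, and either rule, the following holds almost surely.
\begin{itemize}
\item[{\rm (i)}] If $\nabla u(e)>0$, then $\Theta_e(n)/n^{\alpha_e}$ converges to a limit in $(0,\infty)$. If $\nabla u(e)=0$, then $W_e(n)=n^{o(1)}$.
\item[{\rm (ii)}] The flow $\Theta(n)/n$ converges to an optimal flow. The limit is non-zero on every edge that is used by at least one optimal flow.
\end{itemize}
\end{theorem}

\subsection{Discussion}

{\bf Discussion on signed and unsigned reinforcement:}
Outside the series-parallel case, a self-avoiding path may cross an edge in either direction, and our process differs from that of \cite{KMS}. Theorem~\ref{th:geo} establishes the conclusion of their conjecture for the signed process, and makes no claim about the unsigned process on such graphs. The advantage of signs is that the mean deposit is an electrical current on every graph. The contrast between our memoryless rule and the negative results of \cite{KMS2} shows how much the way of counting passages matters.

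As in \cite{KMS}, the theorems are about edge weights. For $q=1$, they imply by \eqref{eq:cross} and \eqref{eq:R} below that the $n$-th ant leaves the union of the geodesics with conditional probability $\OO(n^{-1/(h+1)})$. Inside this union its walk can still backtrack. However, the flow $\Theta(n)$ eventually points towards the food on every edge of the union.

\medskip\noindent
{\bf Discussion on the proof:}
The mean-field equation for $x=\Theta(n)/n$, in the time $\log n$, is $\dot x_e=|x_e|\nabla v(e)-x_e$, where $v$ is the voltage for the conductances $|x_e|$. Along its solutions no coordinate ever changes sign. Also, when $q=1$, every self-avoiding path from $N$ to $F$ is an equilibrium. This equation therefore cannot explain how a colony corrects a trail that points the wrong way. The correction happens when the weight is of order one, and the noise is then as large as the drift.

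We use instead that $\sgn(\Theta_e)\log W_e$ is a gradient, up to a martingale and a second-order error. If the error is $o(\log n)$, conservation of the flow determines the exponents. An edge whose weight stays bounded could, however, produce an error of order $\log n$. Proposition~\ref{prop:key} overcomes this by showing that the voltage drop across such an edge is negligible. Its proof uses ergodic measures at the boundary of the state space, in the spirit of the theory of stochastic persistence \cite{Ben}.

\medskip\noindent
{\bf Other models that find shortest paths:}
The closest deterministic results concern the Physarum equations; see \cite{BMV} for the undirected version. For the directed version, Ito et al.\ \cite{IJNT} prove convergence to an optimal flow of maximal support. When that support is connected, they also prove that the voltage converges to an infinity-harmonic function. Our theorems are stochastic counterparts of theirs, in a setting where the orientations must themselves be learned. The use of logarithms of the conductances comes from this literature \cite{IJNT,BMV,SV}. Figueiredo and Garetto \cite{FG} obtain shortest paths for reinforced walks on directed graphs, using a reward that is a decreasing function of the length of the walk. In our model no such length-dependent reward is used.

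\bigskip\noindent
{\bf Plan of the paper:} Section~\ref{sec:prelim} contains the electrical estimates. Section~\ref{sec:key} deals with the edges of bounded weight. The main results are proved in Section~\ref{sec:growth}.

\section{The process as an electrical network}\label{sec:prelim}

Until Subsection~\ref{sub:one}, $q$ is arbitrary. The letter $C$ denotes constants that depend only on $G$, the nests and the items. So do the implicit constants in Sections~\ref{sec:prelim} and~\ref{sec:key}.

Let $\Omega$ be the countable set of integer flows whose value is a positive integer. Then $(\Theta(n))_{n\ge1}$ is a Markov chain on $\Omega$. We regard the value $n$, the coordinates $\theta_e$ and the weights $W_e=1+|\theta_e|$ as functions of the state $\theta\in\Omega$. We write $\xi$ for the total deposit of a round played from $\theta$, and $\E_\theta$ for the corresponding expectation. For $X\subseteq V$, let $\partial X$ be the set of oriented edges that enter $X$ from $X^c$. Taking $\psi=\mathbf 1_X$ in \eqref{eq:value} gives
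\begin{equation}\label{eq:cut}
\sum_{e\in\partial X}\theta_e=n\,b(X).
\end{equation}

\subsection{Preliminary lemmas}

The \emph{voltage} of the state $\theta$ is the function $v:V\to\mathbb R$ with $v(N_1)=0$ such that the flow $(W_e\nabla v(e))_e$ has value $n$. It exists and is unique because $\sum_eW_e(\nabla\psi(e))^2$ is positive definite on functions that vanish at $N_1$. Thus
\begin{equation}\label{eq:two}
\sum_{e\in E}\theta_e\nabla\psi(e)=\sum_{e\in E}W_e\nabla v(e)\nabla\psi(e)=n\,b(\psi)\qquad\text{for all }\psi:V\to\mathbb R.
\end{equation}

\begin{lemma}\label{lem:v}
In every state, $\max v-\min v\le|V|$.
\end{lemma}

\begin{proof}
Let $t<t'$ be consecutive values of $v$, and let $X=\{v\ge t'\}$. By \eqref{eq:two},
\[(t'-t)\sum_{e\in\partial X}W_e\le\sum_{e\in\partial X}W_e\nabla v(e)=\sum_{e\in\partial X}\theta_e\le\sum_{e\in\partial X}W_e.\]
Hence $t'-t\le1$.
\end{proof}

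\begin{lemma}\label{lem:mom}
Under either rule, for all $\theta\in\Omega$ and all edges $e$,
\[n\,\E_\theta[\xi_e]=W_e\nabla v(e)\quad\text{and}\quad n\,\E_\theta[\xi_e^2]\le CW_e.\]
\end{lemma}

\begin{proof}
{\bf First step: the mean.} Consider one ant, started at $x_0$ and stopped on a non-empty set $Z\not\ni x_0$. Let $g(x)$ be its expected number of visits to $x$ before stopping, divided by the total weight of the edges at $x$. Let $R$ be the effective resistance between $x_0$ and $Z$. We use the standard facts \cite[Chapter~2]{LP} that $0\le g\le R$, that $\sum_eW_e(\nabla g(e))^2=R$, and that
\begin{equation}\label{eq:cross}
\E[\text{number of steps along }e]=W_e\,g(e^-)\le W_eR.
\end{equation}
In particular, the flow $\zeta$ of the walk has mean $\E\zeta_e=-W_e\nabla g(e)$.

The loop-erased deposit has the same mean, by the classical loop-reversal argument. The walks that produce a given path, with vertices $x_0,\dots,x_l$ and edges $e_1,\dots,e_l$, are exactly the concatenations $\ell_0e_1\ell_1\cdots\ell_{l-1}e_l$, where $\ell_i$ is a closed walk at $x_i$ avoiding $Z\cup\{x_{i+1},\dots,x_l\}$. This decomposition is unique. Reversing every $\ell_i$ is an involution on these walks, and it preserves their probabilities. The flows of a walk and of its image average to the flow of the path, which proves the claim.

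Applying this to each ant of the round, conditionally on the previous ones, gives $\E_\theta\xi_e=W_e\nabla\psi(e)$ for some $\psi$. Since $\xi$ has value $1$, uniqueness of the voltage gives $n\nabla\psi=\nabla v$.

\medskip
{\bf Second step: the second moment for one ant.} We show that the deposit of the above ant on $e$ has second moment at most $3W_eR$. For the loop-erased rule this follows from \eqref{eq:cross}, since the deposit is in $\{-1,0,1\}$ and vanishes unless the edge is crossed.

For the memoryless rule, first $(\E\zeta_e)^2=W_e^2(\nabla g(e))^2\le W_eR$. Let $\kappa(x)$ be the mean of $\zeta_e$ for a walk started at $x$, so that $\kappa=0$ on $Z$. Let $\omega$ be the flow of a single step along $e$, and let $\eta=\omega+\nabla\kappa$. The Doob martingale of $\zeta_e$ increases by $\eta_{e'}$ at each step along $e'$. Conditioning on the first step shows that $\sum_{e':\,e'^-=x}W_{e'}\eta_{e'}=0$ for all $x\notin Z$. Summing against $\kappa$ gives $\sum_{e'\in E}W_{e'}\eta_{e'}\nabla\kappa(e')=0$. By Pythagoras' theorem,
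\[\sum_{e'\in E}W_{e'}\eta_{e'}^2\le\sum_{e'\in E}W_{e'}\omega_{e'}^2=W_e.\]
By \eqref{eq:cross}, the variance of $\zeta_e$ is therefore at most $2W_eR$.

\medskip
{\bf Third step: the resistances.} Let $Z_k$ be the set of vertices holding an item when the $k$-th ant starts, and let $R_k$ be the effective resistance between $N_k$ and $Z_k$. It remains to prove that
\begin{equation}\label{eq:R}
\E_\theta R_k\le C/n\qquad\text{for }1\le k\le q.
\end{equation}
Let $\tau_k$ be the largest $t$ such that some path from $N_k$ to $Z_k$ has all its weights at least $t$. Then $\tau_k$ is one of the weights, and $R_k\le|V|/\tau_k$.

Fix a weight $t<n/|E|$, and let $X$ be the component of $N_k$ for the edges of weight larger than $t$. By \eqref{eq:cut}, $n|b(X)|\le|E|t<n$, so $b(X)=0$. Thus the number of items in $X$ equals the number of ants that start in $X$, and the $k$-th ant is one of these. If $\tau_k=t$, then no item is left in $X$ for it. An earlier ant must then have entered $X$ from outside. By \eqref{eq:cross}, this gives $\PP_\theta(\tau_k=t)\le|E|\,t\sum_{j<k}\E_\theta R_j$. Consequently,
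\[\E_\theta R_k\le|V|\Big(\frac{|E|}n+|E|^2\sum_{j<k}\E_\theta R_j\Big),\]
and \eqref{eq:R} follows by induction on $k$.
\end{proof}

\begin{remark}
From now on we use only that $\xi$ is an integer flow of value $1$ satisfying Lemma~\ref{lem:mom}. Theorem~\ref{th:ot} thus holds for every Markov chain on $\Omega$ with such increments.
\end{remark}

\subsection{The generator in logarithmic time}

For $f:\Omega\to\mathbb R$, set
\[\Delta f=f(\theta+\xi)-f(\theta),\qquad Lf=n\,\E_\theta[\Delta f],\qquad\Gamma f=n\,\E_\theta[(\Delta f)^2].\]
For integers $x$ and $y$, with $\sgn(0)=0$, we have
\[0\le|x+y|-|x|-\sgn(x)y\le2|y|\mathbf 1_{|y|>|x|}\le\frac{2y^2}{1+|x|}.\]
Lemmas~\ref{lem:v} and~\ref{lem:mom} therefore give
\begin{equation}\label{eq:gen}
L\theta_e=W_e\nabla v(e),\qquad LW_e=\theta_e\nabla v(e)+\OO(1),\qquad\Gamma W_e\le\Gamma\theta_e\le CW_e,\qquad Ln=\Gamma n=n.
\end{equation}
All the test functions of Section~\ref{sec:key} are ratios, to which the next lemma applies.

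\begin{lemma}\label{lem:ratio}
Let $P$ and $Q>0$ be functions on $\Omega$ with $\Gamma P$ and $\Gamma Q$ finite. Suppose that $r=P/Q$ satisfies $|r|\le c$ on $\Omega$. Then, for a constant $c'$ depending only on $c$,
\[\Gamma r+\Big|Lr-\frac{LP-rLQ}{Q}\Big|\le c'\,\frac{\Gamma P+\Gamma Q}{Q^2}.\]
\end{lemma}

\begin{proof}
We have the identity $Q\Delta r=\Delta P-(r+\Delta r)\Delta Q$. As $|r+\Delta r|\le c$, it gives the bound on $\Gamma r$. Taking expectations, it also gives $|QLr-LP+rLQ|\le\sqrt{\Gamma r\,\Gamma Q}$, whence the second bound.
\end{proof}

\section{On the voltage drop across edges of bounded weight}\label{sec:key}

Let $v_k$ be the voltage of the state $\Theta(k)$. This section is devoted to the following result.

\begin{proposition}\label{prop:key}
Almost surely, for all $e\in E$,
\[\sum_{k=1}^n\frac{|\nabla v_k(e)|}{k\,W_e(k)}=o(\log n).\]
\end{proposition}

We study the limits of the occupation measures of the chain, in logarithmic time. Under an ergodic limit, the edges separate into classes of comparable weights. Going from the heaviest class to the lightest, we show that the voltage drop on each class is constant. The edges of bounded weight then see a fixed boundary condition, and we show that any drop across them would contradict stationarity.

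\subsection{Stationary measures}

Let $\bar\Omega$ be the Stone--\v Cech compactification of the discrete space $\Omega$. It is a compact Hausdorff space in which $\Omega$ is dense, and every real function on $\Omega$ extends uniquely to a continuous function from $\bar\Omega$ to $[-\infty,\infty]$. An expression such as $W_e/W_{e'}$ or $Lf$ is always formed on $\Omega$ first and then extended. Given $z\in\bar\Omega$ and finitely many functions, there is a sequence in $\Omega$ along which they all converge to their values at $z$. Evaluating a relation at $z$ means passing to the limit along such a sequence.

Let $\D$ be the set of functions $f$ on $\Omega$ such that $f$, $Lf$ and $\Gamma f$ are bounded. For $f,g\in\D$, we have $|\Delta(fg)|\le\|f\|_\infty|\Delta g|+\|g\|_\infty|\Delta f|$ and
\begin{equation}\label{eq:prod}
|L(fg)-fLg-gLf|\le\sqrt{\Gamma f\,\Gamma g},
\end{equation}
so $fg\in\D$. A Radon probability measure $\mu$ on $\bar\Omega$ is \emph{stationary} if $\mu(Lf)=0$ for all $f\in\D$. The stationary measures form a convex, weak-$*$ compact set. We call its extreme points \emph{ergodic}.

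In this subsection and the next two, we fix an ergodic measure $\mu$, and ``a.e.'' refers to $\mu$.

\begin{lemma}\label{lem:erg}
Let $f_j\in\D$ be uniformly bounded functions that converge pointwise on $\bar\Omega$ to $f$. If $\mu(|Lf_j|+\Gamma f_j)\to0$, then $f$ is a.e.\ constant.
\end{lemma}

\begin{proof}
Let $g\in\D$. Since $\mu(L(f_jg))=0$, inequality \eqref{eq:prod} gives $\mu(fLg)=\lim_j\mu(f_jLg)=0$. For small $\varepsilon>0$, the two probability measures $(1\pm\varepsilon(f-\mu(f)))\mu$ are thus stationary. Their average is $\mu$, so both are equal to $\mu$.
\end{proof}

\begin{lemma}\label{lem:order}
We have $n=\infty$ a.e. There is a set $H\subseteq E$ such that, a.e., $W_e=\infty$ if and only if $e\in H$. For $e\in H$, the sign of $\theta_e$ is a.e.\ equal to a constant $\sigma_e\in\{-1,1\}$. Finally, if $P$ and $P'$ are two of the functions $n$ and $W_e$, $e\in H$, then $\mu(P/P'=\infty)\in\{0,1\}$.
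\end{lemma}

\begin{proof}
The function $1/n$ is in $\D$ and $L(1/n)=-1/(n+1)$. This gives the first claim.

Let $f_j=\theta_e/(W_e+j)$ for $j\ge1$. By \eqref{eq:gen} and Lemma~\ref{lem:ratio}, $\Gamma f_j\le C/j$ and
\[Lf_j=\nabla v(e)\,\frac{W_e(W_e+j)-\theta_e^2}{(W_e+j)^2}+\OO(1/j),\quad\text{so that}\quad|Lf_j|\le\frac{CjW_e}{(W_e+j)^2}+\frac Cj.\]
The last expression is uniformly bounded. It tends to $0$ at every point of $\bar\Omega$, its first term being zero where $W_e=\infty$. By Lemma~\ref{lem:erg}, $\lim_jf_j=\sgn(\theta_e)\mathbf 1_{W_e=\infty}$ is a.e.\ constant. This defines $H$ and the signs.

For the last claim, let $f_j=P/(P+jP')$. We have $|LP|+\Gamma P\le CP$, and likewise for $P'$. Lemma~\ref{lem:ratio} gives
\[|Lf_j|+\Gamma f_j\le Cf_j(1-f_j)+C/P+C/P'.\]
The last two terms vanish a.e. Since $f_j\to\mathbf 1_{P/P'=\infty}$, the first tends to $0$ pointwise, and Lemma~\ref{lem:erg} applies again.
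\end{proof}

We call the edges of $H$ \emph{heavy} and the others \emph{light}. By Lemma~\ref{lem:order}, $H$ splits into totally ordered \emph{classes}: a.e., $W_e/W_{e'}\in(0,\infty)$ if $e$ and $e'$ are in the same class, and $W_e/W_{e'}=\infty$ if $e$ is in a heavier class than $e'$.

\subsection{The voltage drop is constant on heavy edges}

Given a non-empty set $A\subseteq E$, we define the following functions on $\Omega$:
\[S=\sum_{e\in A}W_e,\qquad a_1=\frac1S\sum_{e\in A}\theta_e\nabla v(e),\qquad a_2=\frac1S\sum_{e\in A}W_e(\nabla v(e))^2,\qquad\Lambda=\sum_{e\in A}\theta_e\nabla\bar v(e).\]
Here $\bar v(x)=\mu(v(x))$ is the mean voltage, which does not depend on the state. The functions $a_1$, $a_2$ and $\Lambda/S$ are bounded, and $a_1^2\le a_2$ by the Cauchy--Schwarz inequality. By \eqref{eq:gen},
\begin{equation}\label{eq:SL}
LS=Sa_1+\OO(1),\qquad L\Lambda=\sum_{e\in A}W_e\nabla v(e)\nabla\bar v(e),\qquad\Gamma S+\Gamma\Lambda\le CS.
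\end{equation}

\begin{lemma}\label{lem:frozen}
Suppose that $S/n=0$ a.e., and that $\nabla v(e)$ is a.e.\ constant for each $e\notin A$. Then $\Lambda/S=a_1$ and $L\Lambda/S=a_2$ a.e.
\end{lemma}

\begin{proof}
Let $\psi$ be any function with $\nabla\psi=0$ outside $A$. By \eqref{eq:two}, $|b(\psi)|\le\|\nabla\psi\|_\infty S/n$ in every state, so $b(\psi)=0$. Using \eqref{eq:two} again, we get
\[\sum_{e\in A}\theta_e\nabla\psi(e)=\sum_{e\in A}W_e\nabla v(e)\nabla\psi(e)=0\qquad\text{on }\Omega.\]
Let $v^z$ be the value of $v$ at $z\in\bar\Omega$. For almost every $z$, the gradient of $\psi=v^z-\bar v$ vanishes outside $A$. Apply the last display to this fixed function, divide by $S$, and evaluate at $z$.
\end{proof}

\begin{lemma}\label{lem:heavy}
For every $e\in H$, the function $\nabla v(e)$ is a.e.\ constant.
\end{lemma}

\begin{proof}
We argue by induction on the classes, starting from the heaviest. Let $\mathcal C$ be a class, and suppose that the claim holds for all heavier classes. Let $A$ consist of all the edges of $G$ that are not in a heavier class. For $e\in\mathcal C$, set $p_e=W_e/S$ and $s_e=\sigma_e\nabla v(e)$. Then, a.e., $S=\infty$, the $p_e$ are positive with sum one, and
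\[a_1=\sum_{e\in\mathcal C}p_es_e,\qquad a_2=\sum_{e\in\mathcal C}p_es_e^2.\]
By Lemma~\ref{lem:order}, we are in one of the following three cases.

\medskip
{\bf Case 1: $S/n=\infty$ a.e.} Taking $\psi=v$ in \eqref{eq:two} gives $Sa_2\le nb(v)\le Cn$ on $\Omega$. Hence $a_2=0$ a.e., and $\nabla v=0$ on $\mathcal C$.

\medskip
{\bf Case 2: $0<S/n<\infty$ a.e.} All heavier classes fall under Case~1. For almost every $z$, we thus have $\nabla v^z=0$ outside $A$. Take $\psi=v^z$ in \eqref{eq:two}, divide by $S$ and evaluate at $z$. This gives $a_1=a_2$ a.e. By \eqref{eq:SL} and Lemma~\ref{lem:ratio}, the function $r=n/(n+S)$ is in $\D$, and a.e.
\[Lr=r(1-r)(1-a_1)=r(1-r)(1-2a_1+a_2)=r(1-r)\sum_{e\in\mathcal C}p_e(1-s_e)^2.\]
Since $\mu(Lr)=0$ and $0<r<1$ a.e., we get $s_e=1$ a.e.\ for all $e\in\mathcal C$.

\medskip
{\bf Case 3: $S/n=0$ a.e.} The induction hypothesis allows us to use Lemma~\ref{lem:frozen}. By \eqref{eq:SL} and Lemma~\ref{lem:ratio}, the function $r=\Lambda/S$ is in $\D$, and a.e.
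\[r=a_1,\qquad\Gamma r=0,\qquad Lr=a_2-a_1^2=\sum_{e\in\mathcal C}p_e(s_e-r)^2.\]
Since $\mu(Lr)=0$, we get that a.e.\ $Lr=0$ and $s_e=r$ for all $e\in\mathcal C$. Lemma~\ref{lem:erg}, with $f_j=r$ for all $j$, shows that $r$ is a.e.\ constant. So is $\nabla v(e)=\sigma_er$, and the induction is complete.
\end{proof}

\subsection{The voltage drop vanishes on light edges}

\begin{lemma}\label{lem:light}
For every $e\notin H$, we have $\nabla v(e)=0$ a.e.
\end{lemma}

\begin{proof}
Take $A=E\setminus H$, which we may assume non-empty. Then $S<\infty$ and $S/n=0$ a.e. By Lemmas~\ref{lem:heavy} and~\ref{lem:frozen}, $\Lambda=Sa_1$ and $L\Lambda=Sa_2$ a.e. For $j\ge1$, let $r_j=\Lambda/(S+j)$. By \eqref{eq:SL} and Lemma~\ref{lem:ratio}, $r_j\in\D$ and, a.e.,
\[Lr_j\ge\frac{Sa_2}{S+j}-\frac{S^2a_1^2}{(S+j)^2}-\frac{CS}{(S+j)^2}\ge\frac{jSa_2-CS}{(S+j)^2},\]
where $C$ does not depend on $j$, and where we used $a_1^2\le a_2$. Multiplying by $j$ and integrating, we obtain
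\[\mu\Big(\frac{j^2}{(S+j)^2}\,Sa_2\Big)\le C\,\mu\Big(\frac{jS}{(S+j)^2}\Big).\]
As $j\to\infty$, the right-hand side tends to $0$ by dominated convergence. The left-hand side increases to $\mu(Sa_2)$. Hence $\sum_{e\in A}W_e(\nabla v(e))^2=0$ a.e.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Consider the bounded function $\rho=\sum_{e\in E}|\nabla v(e)|/W_e$. Under an ergodic measure, the terms of heavy edges vanish a.e.\ because $W_e=\infty$, and those of light edges vanish by Lemma~\ref{lem:light}. By the Krein--Milman theorem, $\mu(\rho)=0$ for every stationary measure $\mu$.

For an integer $T\ge1$, let
\[\varepsilon_T=\frac1T\,\sup_{\theta\in\Omega}\ \E_\theta\sum_{k=n}^{2^Tn-1}\frac{\rho(\Theta(k))}k,\]
where $n$ is the value of $\theta$ and the chain starts from $\Theta(n)=\theta$. We claim that $\varepsilon_T\to0$. Define probability measures
\[\mu_{\theta,T}=\frac1{c_{n,T}}\sum_{k=n}^{2^Tn-1}\frac1k\,\PP_\theta(\Theta(k)\in\cdot),\qquad\text{where }c_{n,T}=\sum_{k=n}^{2^Tn-1}\frac1k\in[T\log2,T].\]
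For $f\in\D$, the sum defining $\mu_{\theta,T}(Lf)$ telescopes, so $|\mu_{\theta,T}(Lf)|\le2\|f\|_\infty/c_{n,T}$. Every weak-$*$ cluster point of a sequence $\mu_{\theta_i,T_i}$ with $T_i\to\infty$ is therefore stationary. It follows that $\mu_{\theta_i,T_i}(\rho)\to0$ for every such sequence, which is the claim.

Now fix $T$, and let $Y_i$ be the sum of $\rho(\Theta(k))/k$ over $2^{Ti}\le k<2^{T(i+1)}$. These variables are uniformly bounded. By the Markov property, the conditional mean of $Y_i$ given the process up to time $2^{Ti}$ is at most $T\varepsilon_T$. The law of large numbers for bounded martingale differences gives, almost surely,
\[\limsup_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\frac{\rho(\Theta(k))}k\le\frac{\varepsilon_T}{\log2}.\]
Letting $T\to\infty$ concludes the proof.\qed

\section{The growth of the weights}\label{sec:growth}

\subsection{The logarithms of the weights are close to a gradient}

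Set
\[\phi(x)=\sgn(x)\log(1+|x|)\quad\text{and}\quad U_n=\sum_{k=1}^{n-1}\frac{v_k}k.\]

\begin{lemma}\label{lem:log}
Almost surely, for every edge $e$,
\[\phi(\Theta_e(n))-\nabla U_n(e)=o(\log n).\]
Almost surely on the event $\{\sum_kk^{-1}W_e(k)^{-1/2}<\infty\}$, this difference converges to a finite limit.
\end{lemma}

\begin{proof}
We first check that, for all real $x$ and $y$,
\begin{equation}\label{eq:taylor}
|\phi(x+y)-\phi(x)-y\phi'(x)|+(\phi(x+y)-\phi(x))^2\le\frac{Cy^2}{(1+|x|)^{3/2}}.
\end{equation}
Put $w=1+|x|$ and $t=|y|/w$, and note that $\phi'(x)=1/w$. If $t\le1/2$, the left-hand side is at most $6t^2$ by Taylor's formula. If $t>1/2$, then $|\phi(x+y)-\phi(x)|\le2\log w+t\le t(1+4\log w)$. The left-hand side is then at most $Ct^2(1+\log w)^2$. In both cases it is at most $Ct^2\sqrt w$, as required.

For an integer $K\ge1$, let $f_K=\phi(\theta_e/K)$. We apply \eqref{eq:taylor} with $x=\theta_e/K$ and $y=\xi_e/K$. Lemma~\ref{lem:mom} and the bound $K+|\theta_e|\ge W_e$ give
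\[\Big|Lf_K-\frac{W_e\nabla v(e)}{K+|\theta_e|}\Big|+\Gamma f_K\le\frac C{\sqrt{KW_e}},\]
and therefore
\begin{equation}\label{eq:fK}
|Lf_K-\nabla v(e)|\le(K-1)\frac{|\nabla v(e)|}{W_e}+\frac C{\sqrt{KW_e}}.
\end{equation}
The process $\mathcal M_n=f_K(\Theta(n))-f_K(\Theta(1))-\sum_{k=1}^{n-1}Lf_K(\Theta(k))/k$ is a martingale. Its $k$-th increment has conditional variance at most $Ck^{-1}W_e(k)^{-1/2}$. Since $\sum_{k\ge2}1/(k\log^2k)<\infty$, Kronecker's lemma gives $\mathcal M_n=o(\log n)$ almost surely. Moreover, $|f_K-f_1|\le\log K$. By \eqref{eq:fK} and Proposition~\ref{prop:key},
\[\limsup_{n\to\infty}\frac{|\phi(\Theta_e(n))-\nabla U_n(e)|}{\log n}\le\frac C{\sqrt K}\qquad\text{almost surely}.\]
Letting $K\to\infty$ proves the first claim.

For the second claim, take $K=1$. On the given event, the martingale has a finite total conditional variance, so it converges. By \eqref{eq:fK}, the series $\sum_k(Lf_1(\Theta(k))-\nabla v_k(e))/k$ converges absolutely on that event.
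\end{proof}

\subsection{Identification of the exponents}

For a non-empty proper subset $X$ of $V$, let $M_X(\psi)=\max_{e\in\partial X}\nabla\psi(e)$. We say that $\psi$ is \emph{balanced} if, for all such $X$,
\[M_X(\psi)=1\ \text{ when }b(X)>0,\qquad\text{and}\qquad M_X(\psi)=M_{X^c}(\psi)\ \text{ when }b(X)=0.\]

\begin{lemma}\label{lem:bal}
The canonical potential exists, and it is the only balanced function that vanishes at $N_1$.
\end{lemma}

\begin{proof}
A function $u$ as in Definition~\ref{def:u} exists by compactness. Suppose that $b(X)>0$ and $M_X(u)<1$. For small $\varepsilon>0$, the function $u+\varepsilon\mathbf 1_X$ has slopes at most $1$ and a larger value of $b$. Suppose next that $b(X)=0$ and, say, $M_X(u)>M_{X^c}(u)$. Passing to $u-\varepsilon\mathbf 1_X$ lowers the largest absolute slope between $X$ and $X^c$, and changes neither $b$ nor the slopes of the other edges. The sorted list thus becomes lexicographically smaller. After subtracting a constant, either case contradicts the definition of $u$. So $u$ is balanced.

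Let $\psi$ and $\psi'$ be balanced. If $\psi-\psi'$ is not constant, let $X$ be the set where it is maximal. Then $\nabla\psi>\nabla\psi'$ on $\partial X$, so
\[M_X(\psi)>M_X(\psi')\quad\text{and}\quad M_{X^c}(\psi)<M_{X^c}(\psi').\]
The first inequality excludes $b(X)>0$, the second excludes $b(X)<0$, and together they exclude $b(X)=0$. Hence $\psi-\psi'$ is constant.
\end{proof}

\begin{proposition}\label{prop:exp}
Almost surely, $\phi(\Theta_e(n))/\log n\to\nabla u(e)$ for every oriented edge $e$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:v}, the sequence $U_n/\log n$ is bounded, and it vanishes at $N_1$. By Lemmas~\ref{lem:log} and~\ref{lem:bal}, it is enough to show that each of its limit points $\psi$ is balanced. We work along a subsequence converging to $\psi$, so that $\phi(\Theta_e(n))/\log n\to\nabla\psi(e)$ for all $e$. For every non-empty proper subset $X$,
\[J_X(n):=1+\sum_{e\in\partial X}\max(\Theta_e(n),0)=n^{\max(M_X(\psi),0)+o(1)},\]
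and \eqref{eq:cut} reads
\begin{equation}\label{eq:J}
J_X(n)=J_{X^c}(n)+n\,b(X).
\end{equation}
If $X$ is of the form $\{\psi\ge t\}$, then $M_{X^c}(\psi)<0$, and \eqref{eq:J} gives $M_X(\psi)\le1$. Every edge with $\nabla\psi(e)>0$ enters such a set, so $|\nabla\psi|\le1$.

If $b(X)>0$, then \eqref{eq:J} gives $M_X(\psi)\ge1$, and thus $M_X(\psi)=1$. If $b(X)=0$, it shows that $M_X(\psi)$ and $M_{X^c}(\psi)$ have the same positive part. Their sum is non-negative, because $\partial X^c$ consists of the reversals of the edges of $\partial X$. They are therefore equal.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ot}}

Proposition~\ref{prop:exp} settles the edges with $\nabla u(e)=0$. Let $E_+$ be the set of oriented edges with $\nabla u(e)>0$. For $e\in E_+$, the ratio $y_e(n)=\Theta_e(n)/n^{\alpha_e}$ is eventually positive, and $y_e(n)=n^{o(1)}$. In particular, the second part of Lemma~\ref{lem:log} applies to $e$. Setting $\tilde U_n=U_n-u\log n$, we get that, almost surely,
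\begin{equation}\label{eq:y}
\log y_e(n)-\nabla\tilde U_n(e)\quad\text{has a finite limit for all }e\in E_+.
\end{equation}
The rest of the argument is deterministic. To prove (i), we show that $\log y_e(n)$ is a Cauchy sequence for each $e\in E_+$.

Suppose that this fails for $e_0$. By \eqref{eq:y}, there are $\delta>0$ and times $n_j,n_j'\to\infty$ such that $\psi_j=\tilde U_{n_j}-\tilde U_{n_j'}$ satisfies $\nabla\psi_j(e_0)\ge2\delta|V|$. Between $\psi_j(e_0^-)$ and $\psi_j(e_0^+)$, two consecutive values of $\psi_j$ differ by at least $2\delta$. Let $X$ be the set of vertices above this gap. Passing to a subsequence, we may assume that $X$ does not depend on $j$. Then $e_0\in\partial X$, and $\nabla\psi_j\ge2\delta$ on $\partial X$. By \eqref{eq:y}, for all large $j$,
\begin{equation}\label{eq:compare}
\frac{y_e(n_j)}{y_e(n_j')}\ge\mathrm e^{\delta}\ \text{ for }e\in E_+\cap\partial X,\qquad\frac{y_e(n_j)}{y_e(n_j')}\le\mathrm e^{-\delta}\ \text{ for }e\in E_+\cap\partial X^c.
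\end{equation}

Let $\alpha=\max(M_X(u),M_{X^c}(u))\ge\alpha_{e_0}>0$. Let $I(n)$ be the sum of $y_e(n)$ over the edges $e\in\partial X$ with $\nabla u(e)=\alpha$, and let $I'(n)$ be the same sum for $\partial X^c$. All other edges between $X$ and $X^c$ have a smaller exponent. Also, $\alpha=1$ if $b(X)\ne0$, since $u$ is balanced and $|\nabla u|\le1$. Dividing \eqref{eq:cut} by $n^\alpha$ thus gives
\[I(n)-I'(n)=b(X)+\OO(n^{-\varepsilon})\qquad\text{for some }\varepsilon>0.\]

Suppose that $b(X)\ge0$. Then $M_X(u)=\alpha$, so $I(n)$ is a non-empty sum and $I(n)=n^{o(1)}$. It follows that $(I'(n)+b(X))/I(n)\to1$. By \eqref{eq:compare}, however, this ratio at time $n_j$ is at most $\mathrm e^{-\delta}$ times its value at time $n_j'$, a contradiction. If $b(X)<0$, the same reasoning applies to $(I(n)+|b(X)|)/I'(n)$, with $n_j$ and $n_j'$ exchanged. This proves (i).

By (i), $\Theta(n)/n$ converges to a flow $\Theta^*$ of value $1$. It is non-zero exactly on the edges with $\alpha_e=1$, where it has the sign of $\nabla u(e)$. Any flow $\theta$ of value $1$ satisfies
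\[\sum_{e\in E}|\theta_e|\ge\sum_{e\in E}\theta_e\nabla u(e)=b(u).\]
Equality holds for $\Theta^*$, which is therefore optimal. Equality must then hold for every optimal flow $\theta$, and this forces $\theta_e=0$ whenever $\alpha_e<1$. This proves (ii).\qed

\subsection{Proofs of Theorems~\ref{th:geo} and~\ref{th:exp} and of Corollary~\ref{cor:sp}}\label{sub:one}

Let $q=1$, and let $u$ be the canonical potential. The maximum of $\psi(F)-\psi(N)$ subject to $|\nabla\psi|\le1$ is $h$, so $u(F)=h$. For $x\notin\{N,F\}$, the balance condition for $X=\{x\}$ is \eqref{eq:inf}. Hence $u$ is the infinity-harmonic function, and Theorem~\ref{th:ot}(i) gives the asymptotics in Theorem~\ref{th:exp}.

Along a geodesic, $u$ increases by $h$ in $h$ steps, so $\alpha_e=1$ on all its edges. Now let $e$ lie on no geodesic, and suppose that $\nabla u(e)=\alpha_e>0$. By \eqref{eq:inf}, we can extend $e$ forwards and backwards, using edges along which $u$ increases by at least $\alpha_e$, until both ends are in $\{N,F\}$. As $u$ is strictly increasing along the resulting path, it goes from $N$ to $F$. It is not a geodesic, so it has at least $h+1$ edges, and $(h+1)\alpha_e\le h$. This completes the proof of Theorem~\ref{th:exp}, and Theorem~\ref{th:geo} follows.\qed

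\begin{proof}[Proof of Corollary~\ref{cor:sp}]
Orient each edge from its source to its sink. By induction on the construction of $G$, every self-avoiding path from $N$ to $F$ follows these orientations. Under the loop-erased rule no cancellation occurs, and our weights are those of \cite{KMS}. It remains to compute $u$.

We label the graphs that appear in the construction of $G$, starting from $\lambda(G)=1$. The two parts of a series composition inherit its label. A part $G'$ of a parallel composition $G_0$ receives $\lambda(G')=\lambda(G_0)h(G_0)/h(G')$. The label $\lambda(e)>0$ of a single edge is then the product in the statement. By induction from the single edges upwards, each graph $G_0$ of the construction has two properties:
\begin{itemize}
\item the edge labels sum to $\lambda(G_0)h(G_0)$ along every directed path from its source to its sink;
\item the largest label of an edge of $G_0$ at its source is $\lambda(G_0)$, and the same holds at its sink.
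\end{itemize}
By the first property, there is a function $\psi$ with $\psi(N)=0$, $\psi(F)=h$ and $\nabla\psi(e)=\lambda(e)$ for all $e$. Every vertex other than $N$ and $F$ is the junction of a series composition, which contains all the edges at that vertex. By the second property, $\psi$ satisfies \eqref{eq:inf} there. Hence $\psi=u$, and Theorem~\ref{th:exp} concludes the proof.
\end{proof}

\end{document}
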